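\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\perpA}{{}^{\perp}\!A}

\title[A short proof for radical cube zero]
{A Short Proof of the Auslander--Reiten Conjecture for Algebras with Radical Cube Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be an Artin algebra with radical cube zero and $s$ simple modules.
We show that a module $M$ is projective if $\Ext_A^q(M,A)=0$ for
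$1\le q\le 2s+2$ and $\Ext_A^q(M,M)=0$ for $1\le q\le 2s+1$. This contains
a theorem of Zhang and Zhou, who treated split finite-dimensional algebras
with the bound $3s+1$ for self-extensions. The proof uses only a minimal
projective resolution, long exact sequences and the rank of one triangular
matrix. The bound $2s+1$ is within two of the best possible.
\end{abstract}
\maketitle

\section{Introduction}

An Artin algebra $A$ satisfies the Auslander--Reiten conjecture
\cite{AR75} if the only finitely generated modules $M$ with
\begin{equation}\label{eq:ARC}
 \Ext_A^q(M,M\oplus A)=0\quad\text{for all }q>0
\end{equation}
are the projective ones. A counterexample among general
finite-dimensional algebras has recently been announced \cite{OpenAI26}.
We are concerned with algebras whose radical $J$ satisfies $J^3=0$. We
denote by $s$ the number of simple modules up to isomorphism, and by
$\perpA$ the class of modules $M$ with $\Ext_A^q(M,A)=0$ for all $q>0$.

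Several cases with $J^3=0$ have been known for some time. Hoshino
\cite{Hoshino84} dealt with symmetric algebras, Huneke, \c{S}ega and
Vraciu \cite{HSV04} with commutative local rings, and Xu \cite{Xu13,Xu15}
with local algebras and special biserial algebras. In the local case,
Ringel and Zhang \cite[Theorem~1.5]{RZ22} showed that a module
$M\in\perpA$ is projective as soon as $\Ext_A^1(M,M)=0$.

Zhang and Zhou have given two proofs without such restrictions. In
\cite[Theorem~1.1]{ZZ26a} they show, for a split finite-dimensional
algebra with $J^3=0$, that $M\in\perpA$ is projective if and only if
$\Ext_A^q(M,M)=0$ for $1\le q\le3s+1$. They choose a chain of
indecomposable summands of syzygies, move it to $A/J^2$ and then to the
separated algebra, and apply the Euler form there. In \cite{ZZ26b} they
prove the conjecture for all Igusa--Todorov Artin algebras. That proof
divides the syzygies into two classes according to whether a certain
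pullback splits. One class is counted using stable homomorphisms and the
Krull--Schmidt theorem, and the other by a rank argument. For $J^3=0$ it
gives the bound $2t+1$, where $t$ counts the non-isomorphic non-projective
indecomposable summands of $A/J\oplus J$. This is a different parameter,
so the bound $3s+1$ is not recovered.

We give a direct proof of the following stronger form of
\cite[Theorem~1.1]{ZZ26a}.

\begin{theorem}\label{thm:main}
Let $A$ be an Artin algebra with $J^3=0$ and with $s$ isomorphism classes
of simple modules. Then the following are equivalent for a finitely
generated $A$-module $M$:
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.2em]
 \item $M$ is projective.
 \item $\Ext_A^q(M,A)=0$ for $1\le q\le2s+2$, and $\Ext_A^q(M,M)=0$ for
 $1\le q\le2s+1$.
\end{enumerate}
\end{theorem}

The algebra need not be split, and only finitely many of the groups
$\Ext_A^q(M,A)$ are involved. Since $2s+1\le3s+1$, the results of Zhang
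and Zhou for radical cube zero follow at once.

\begin{corollary}[\cite{ZZ26a,ZZ26b}]\label{cor:ARC}
Let $A$ be an Artin algebra with $J^3=0$. A module $M\in\perpA$ is
projective if and only if $\Ext_A^q(M,M)=0$ for $1\le q\le3s+1$. In
particular, \eqref{eq:ARC} forces $M$ to be projective.
\end{corollary}

Two ideas in our proof come from earlier work. Bounding the size of a
triangular matrix by its rank is the last step of \cite{ZZ26a} (see
Lemma~3.8 there), and differences of lengths of $\Ext$ groups serve as
matrix entries in \cite[Proposition~3.1]{ZZ26b}. Comparing consecutive
Betti numbers through the radical and the top of a module killed by $J^2$
is a familiar device in commutative algebra; see \cite{HSV04}. The
simplification comes from keeping $M$ fixed in the first argument of
$\Ext$ and putting the radical and the top of each syzygy in the second.
Minimality of the resolution then makes \emph{every} diagonal entry
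positive. As a result, no syzygy has to be decomposed or discarded, there
are no cases, and neither the stable category nor an auxiliary algebra is
needed.

Section~2 contains two standard observations on minimal resolutions.
Section~3 contains the proof of Theorem~\ref{thm:main}, two consequences,
and an example showing that the bound cannot be lowered below $2s-1$.

Throughout, $A$ is an Artin algebra over a commutative Artinian ring $k$,
and $A$-modules are finitely generated left modules. We write $\ell$ for
length over $k$, so that $\ell=\dim_k$ when $k$ is a field.

\section{Syzygies and minimal resolutions}

In this section, we fix notation and prove two lemmas, neither of which
requires $J^3=0$.

Let $P_\bullet\to M$ be a minimal projective resolution, and let $M_i$ be
the $i$th syzygy of $M=M_0$. Thus we have exact sequences
\begin{equation}\label{eq:cover}
 0\longrightarrow M_{i+1}\longrightarrow P_i\longrightarrow M_i
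 \longrightarrow0,\qquad M_{i+1}\subseteq JP_i.
\end{equation}
Put $R_i=JM_i$ and $T_i=M_i/JM_i$. We abbreviate
\[
 E^n(X)=\Ext_A^n(M,X)=H^n\Hom_A(P_\bullet,X).
\]

\begin{lemma}\label{lem:top}
If $M_n\ne0$, then the map $E^n(M_n)\to E^n(T_n)$ induced by the
projection $M_n\to T_n$ is non-zero.
\end{lemma}

\begin{proof}
The cover $P_n\to M_n$ is a cocycle of $\Hom_A(P_\bullet,M_n)$. Its image
in $\Hom_A(P_\bullet,T_n)$ is a surjection $P_n\to T_n$, which is non-zero
by Nakayama's lemma. This image is not a coboundary: since $P_\bullet$ is
minimal and $JT_n=0$, the complex $\Hom_A(P_\bullet,T_n)$ has zero
differential.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $1\le i<n$. If $E^{n-i}(M)=0$ and $E^q(A)=0$ for $n-i<q\le n$, then
$E^n(M_i)=0$.
\end{lemma}

\begin{proof}
The connecting maps of the sequences \eqref{eq:cover},
\[
 E^{n-i}(M_0)\longrightarrow E^{n-i+1}(M_1)\longrightarrow\cdots
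 \longrightarrow E^n(M_i),
\]
are surjective, because $E^q$ vanishes on projective modules for
$n-i<q\le n$.
\end{proof}

\section{The proof and its consequences}

In this section, we derive Theorem~\ref{thm:main} from the two lemmas and
then examine how far it can be extended.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Put $N=2s+1$, assume (ii), and suppose that $M$
is not projective, so that $M_1\ne0$. If $1\le n\le N$ and $M_n\ne0$, then
$E^n(M_n)\ne0$ by Lemma~\ref{lem:top}. As $E^n(A)=0$, the module $M_n$ is
not projective, and hence $M_{n+1}\ne0$. Therefore $M_1,\ldots,M_N$ are
all non-zero.

Consider the $N\times N$ integer matrix $C$ with entries
\[
 c_{ni}=\ell\,E^n(T_i)-\ell\,E^{n+1}(R_i)\qquad(1\le n,i\le N).
\]
For $i\le n$, the sequence $0\to R_i\to M_i\to T_i\to0$ gives an exact
sequence
\[
 E^n(M_i)\xrightarrow{\ \pi\ }E^n(T_i)\longrightarrow E^{n+1}(R_i)
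 \longrightarrow E^{n+1}(M_i)=0,
\]
where the last term vanishes by Lemma~\ref{lem:shift}, since
$1\le n+1-i\le N$ and $n+1\le N+1$. Thus $c_{ni}$ is the length of the
image of $\pi$. This length is zero for $i<n$ by Lemma~\ref{lem:shift},
and positive for $i=n$ by Lemma~\ref{lem:top}. So $C$ is triangular with
positive diagonal, and has rank $N=2s+1$.

On the other hand, $JR_i=J^2M_i\subseteq J^3P_{i-1}=0$ for $i\ge1$. Hence
both $R_i$ and $T_i$ are direct sums of simple modules. By additivity,
every column of $C$ is an integer combination of the $2s$ vectors
\[
 \bigl(\ell\,E^n(S)\bigr)_{1\le n\le N}\quad\text{and}\quad
 \bigl(\ell\,E^{n+1}(S)\bigr)_{1\le n\le N},
\]
where $S$ runs through the $s$ simple modules. So $C$ has rank at most
$2s$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:selfinjective}
Over a self-injective Artin algebra with $J^3=0$ and $s$ simple modules,
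every non-projective module $M$ has $\Ext_A^q(M,M)\ne0$ for some $q$ with
$1\le q\le2s+1$.
\end{corollary}

\begin{proof}
Since $A$ is injective, the first half of condition (ii) holds for all
modules.
\end{proof}

For algebras of larger Loewy length, \cite[Proposition~4.3]{ZZ26a} assumes
that $J^2$ kills all high syzygies of $M$. A finite run of such syzygies
is enough.

\begin{proposition}\label{prop:segment}
Let $A$ be any Artin algebra with $s$ simple modules, and let
$M\in\perpA$ satisfy $\Ext_A^q(M,M)=0$ for $1\le q\le2s+1$. If there is
an integer $d\ge0$ such that $J^2M_i=0$ for $d<i\le d+2s+1$, then $M$ is
projective.
\end{proposition}

\begin{proof}
Suppose that $M$ is not projective. Since $E^n(A)=0$ for all $n\ge1$, the
first paragraph of the proof of Theorem~\ref{thm:main} shows that no
$M_n$ is zero. Form the matrix $(c_{ni})$ with $d<n,i\le d+2s+1$. For
$i\le n$ we still have $1\le n+1-i\le2s+1$, so the second paragraph shows
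that this matrix has rank $2s+1$. The modules $R_i$ in this range are
semisimple by hypothesis, so the third paragraph bounds the rank by $2s$.
This is a contradiction.
\end{proof}

Zhang and Zhou \cite[Example~4.5]{ZZ26a} observed that any bound depending
only on $s$ is at least $s$. A classical resolution raises this to $2s-1$.
It is an instance of Green's walk around the Brauer tree \cite{Green74};
see also \cite{Dudas21}.

\begin{example}\label{ex:line}
Let $s\ge2$, and let $A$ be the Brauer tree algebra, over a field, of a
line with $s$ edges and no exceptional vertex. It is split and symmetric,
with $J^3=0$ and simple modules $S_1,\ldots,S_s$. The projective cover
$Q_a$ of $S_a$ has socle $S_a$, and
$JQ_a/J^2Q_a\cong S_{a-1}\oplus S_{a+1}$, where $S_0=S_{s+1}=0$.

Take $M=S_1$, which is non-projective and lies in $\perpA$. Counting
composition factors, we find inductively that for $1\le n<s$ the syzygy
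$M_n$ has length two, with top $S_{n+1}$ and socle $S_n$, and that
$M_s\cong S_s$. The same computation from the other end of the line then
shows that $P_0,\ldots,P_{2s-1}$ are
\[
 Q_1,\ Q_2,\ \ldots,\ Q_s,\ Q_s,\ \ldots,\ Q_2,\ Q_1.
\]
Hence $\Ext_A^q(M,M)\cong\Hom_A(P_q,S_1)$ is zero for $1\le q\le2s-2$ and
non-zero for $q=2s-1$.
\end{example}

The optimal bound for self-extensions of modules in $\perpA$ is therefore
$2s-1$, $2s$ or $2s+1$. For $s=1$ it is $2s-1$ by \cite{RZ22}. We do not
know whether the same is true for every $s$.

\end{document}
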